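# The Exact Limits of Encoding CCSK into the π-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** CCSK extends CCS so that an action can be undone once its consequences have been undone. Lanese, Mezzina, Phillips, Ulidowski and Yuen proved that CCSK has no basic, success-sensitive encoding into the π-calculus, and no parallel-preserving encoding up to strong bisimilarity. Their encoding of the whole calculus is correct up to weak mutual simulation. We close the gap between these results. We encode all of CCSK into the internal π-calculus up to branching bisimilarity, which is more than they conjectured. The encoding has linear size and is parallel preserving, compositional, name invariant and concurrency preserving. If divergence must also be preserved, then parallel preservation is still attainable, but each of the other three properties is impossible on its own. Up to strong bisimilarity there is no encoding of any kind. Finally, CCSK has an encoding that meets Gorla's five criteria, so interaction sensitivity cannot be dropped from their separation theorem.

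## 1 Introduction

In a reversible process calculus such as RCCS [3] or CCSK [2], an action may be undone only when nothing depends on it. This condition concerns many threads at once. In $a[k].(b\mid c)$, undoing $a$ withdraws both $b$ and $c$, and executing either of them prevents the undoing.

This raises a question: *how faithfully can a forward calculus with binary communication implement reversibility?*

Lanese et al. [1] studied it for the π-calculus with guarded choice and parameterless recursion. Their separation theorem, which builds on [4], excludes encodings that are compositional, interaction sensitive and success sensitive [1, Thm. 4.18]. They also exclude parallel-preserving encodings up to strong bisimilarity [1, Thm. 5.10]. On the positive side, they obtain strong bisimilarity when parallel composition occurs only at top level, and weak mutual simulation in general [1, Thms. 5.7 and 6.7]. They conjecture that the latter can be improved to a form of correspondence simulation [6], a relation weaker than weak bisimilarity.

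We answer the question for three equivalences and every combination of four criteria, defined in Section 4: parallel preservation (Par), compositionality (Comp), name invariance (Name) and preservation of concurrency (Conc).

**Theorem 1.1.** *Let $K$ be any subset of these four criteria. An encoding of CCSK into the π-calculus that satisfies $K$ and is correct up to*

1. *weak bisimilarity exists for every $K$;*
2. *divergence-preserving weak bisimilarity exists if and only if $K\subseteq\{\mathrm{Par}\}$;*
3. *strong bisimilarity exists for no $K$, including $K=\emptyset$.*

*The encodings in (1) and (2) use only the internal π-calculus, and are correct up to the branching versions of the equivalences.*

The individual contributions are the following.

- **Separation theorems.** Theorem 4.3 removes the structural hypothesis from [1, Thm. 5.10]. Theorem 4.5 gives three separations for encodings that add no divergence. Two of them assume no compositionality.
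- **Encoding up to branching bisimilarity.** Theorem 5.3 satisfies all four criteria at once. It gives the conjectured improvement, which the encoding of [1] does not achieve (Remark 5.4).
- **Limits of the separation theorem.** Theorem 5.5 gives an encoding that is valid in Gorla's sense [5].
- **Encoding without added divergence.** Theorem 6.2 gives a parallel-preserving encoding up to divergence-preserving branching bisimilarity.

**Structure of the paper.** Sections 2 and 3 fix the calculi. Section 4 contains the separation results, Sections 5 and 6 the encodings, and Section 7 related work. The longer proofs are in the appendices.

## 2 CCSK: syntax and operational semantics

An action $\mu$ is an input $a$, an output $\bar a$, or $\tau$. Channel names $a,b,\dots$ and keys $k,h,\dots$ come from countably infinite sets. As in [1], processes are
$$P ::= \textstyle\sum_i \rho_i.P_i \;\big|\; (P\mid Q) \;\big|\; \nu a.P, \qquad \rho ::= \mu \;\big|\; \mu[k].$$
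Sums are finite and $\mathbf 0$ is the empty sum. A process without keys is *standard*, and $\mathsf{toStd}$ erases all keys.

Forward transitions are generated by $\mu.P\xrightarrow{\mu[k]}\mu[k].P$ for standard $P$. A transition with key $k$ passes through a prefix with a different key, a sum whose other summands are standard, a parallel composition whose other operand does not contain $k$, and a restriction of a name that the action does not use. Complementary transitions of two parallel operands with the same key $k$ combine into $\tau[k]$. Backward transitions are the converses of forward ones.

We consider only processes reachable from standard ones. We use symmetric rules in place of structural congruence, which commutes with transitions, and we rename bound names apart.

**Definition 2.1.** A *thread* is an occurrence of a sum, and its *events* are the occurrences of its prefixes. An event lies *above* everything in its continuation. The *parent* of a thread is the nearest event above it. An event is *enabled* if its thread has no keyed event and the parent, if any, is keyed. It is *maximal* if it is keyed and its continuation is standard. A key is *free* if it occurs once, on an action other than $\tau$, and *bound* otherwise.

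**Lemma 2.2.** *A reachable process has exactly the following transitions:*

1. *an enabled event, whose action is $\tau$ or uses a free channel, receives a fresh key;*
2. *two enabled complementary events in different threads receive the same fresh key;*
3. *a maximal event whose key occurs once loses it;*
4. *two maximal events with the same key lose it.*

*Proof.* Consider these invariants. Each thread has at most one keyed event. Events above a keyed event are keyed. A key occurs once, on $\tau$ or on a free channel, or twice, on complementary events separated by a parallel operator.

Under the invariants, enabled events of different threads are separated by a parallel operator, and the side conditions of the rules give exactly (1)–(4). The invariants hold for standard processes and are preserved by (1)–(4). ∎

## 3 π-calculus: syntax and operational semantics

The target is the calculus of [1], with the early semantics [8]:
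$$R ::= \textstyle\sum_i\pi_i.R_i \;\big|\; (R\mid R') \;\big|\; \nu a.R \;\big|\; \mathsf{rec}\,X.R \;\big|\; X,$$
$$\pi ::= \tau \;\big|\; a(x) \;\big|\; \bar a\langle b\rangle \;\big|\; \bar a(x) \;\big|\; a \;\big|\; \bar a .$$
Sums are finite and recursion is guarded. We list bound outputs and objectless prefixes, both used in [1], as primitives. Our encodings never use $\bar a\langle b\rangle$, and use transmitted names only in objectless prefixes. They therefore lie in the internal π-calculus of order two [7].

We write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps. A process is *stable* if it has no $\tau$-step, and *diverges* if it has an infinite sequence of them.

Up to structural congruence and unfolding, each process has the form $\nu\tilde z.(T_1\mid\dots\mid T_m)$, where the $T_i$ are sums, called its *components*. A component *offers* $a$ (or $\bar a$) if it has an input (or output) summand with subject $a\notin\tilde z$. A visible transition consumes one component, and the others *persist* with their offers. A $\tau$-step comes from a $\tau$-summand or from two different components.

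## 4 Separation results

Following [1], we represent keys by *key names*, which are distinct from channel names. A *configuration* $S=(P,\phi)$ consists of a process and an injection $\phi$ from its free keys to key names. It inherits the transitions of $P$, relabelled as follows:

- forward $a[k]$ and $\bar a[k]$ become $ax$ and $\bar a(x)$, and $k\mapsto x$ is added to $\phi$;
- backward $a[k]$ and $\bar a[k]$ become $\phi(k)$ and $\overline{\phi(k)}$, and $k$ is removed from $\phi$;
- $\tau[k]$ becomes $\tau$ in both directions.

When a configuration is compared with a π-process, the received or extruded name $x$ is a key name fresh for both. Inputs of other names are ignored. Strong, weak and branching bisimulations are then defined as usual, and the strong notion is that of [1, Def. 5.5]. An encoding is *correct* up to one of them if such a relation links each $[\![P]\!]$ to $(P,\,k\mapsto x_k)$, for fixed distinct names $x_k$.

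A relation $\mathcal R$ *reflects divergence* if, whenever $S\mathcal RR$ and $R$ diverges, so does $S$. It is *divergence preserving* if the converse also holds. Silent CCSK steps are reversible, so closing a divergence-preserving branching bisimulation under silent source steps gives one with explicit divergence in the sense of [9].

Our positive results use a special kind of branching bisimulation, in which even silent source steps are answered by a target step.

**Definition 4.1.** A relation $\mathcal R$ is a *tracking* if $S\mathcal RR$ implies:

- **(T1)** if $R\xrightarrow{\lambda}R'$, then either $\lambda=\tau$ and $S\mathcal RR'$, or $S\xrightarrow{\lambda}S'$ with $S'\mathcal RR'$;
- **(T2)** if $S\xrightarrow{\lambda}S'$, then $R\Rightarrow R''\xrightarrow{\lambda}R'$ with $S'\mathcal RR'$, and all states from $R$ to $R''$ are related to $S$.

As in [1, Def. 5.1], an encoding may have the form $[\![P]\!]=\nu\tilde z_P.\langle P\rangle$. The outermost restriction hides auxiliary names, such as those of bound keys, and structural conditions refer to $\langle\cdot\rangle$.

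**Definition 4.2 (Criteria).**

- **(Par)** [1, Def. 5.8] For each context $C$ and $n\ge2$ there is a context $G$ such that $\langle C[P_1\mid\dots\mid P_n]\rangle\equiv G[R_1\mid\dots\mid R_n]$ for all $P_i$ without top-level parallel composition, where $R_i$ depends only on $C,n,i,P_i$.
- **(Comp)** For each operator $\mathsf{op}$ there is a context $G$ with $\langle\mathsf{op}(P_1,\dots,P_n)\rangle=G[\langle P_1\rangle,\dots,\langle P_n\rangle]$. The operators are $\mid$, $\nu a$ and $\sum_i\rho_i.\bullet_i$.
- **(Name)** $[\![P\sigma]\!]=[\![P]\!]\sigma$ for every substitution $\sigma$ of channel names for channel names.
- **(Conc)** The bisimulation $\mathcal R$ that witnesses correctness has the following property. If $(P,\phi)\mathcal RR$, and different threads of $P$ have enabled actions $\alpha,\beta$ on free channels, then $R\Rightarrow R'$ for some $R'$ in which different components offer $\alpha$ and $\beta$.

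**Theorem 4.3.** *No π-process is strongly bisimilar to $a.(b\mid c)$.*

The proof is in Appendix A. It shows that such a process would be sequential, and would hold received names on a stack. But $b$ and $c$ can be undone in either order.

The remaining separations follow from one lemma.

**Lemma 4.4.** *Let $Q$ be standard, with no $\tau$, no complementary prefixes and no occurrence of $a$. Let $\mathcal R$ be a divergence-reflecting weak bisimulation with $(a.Q,\emptyset)\,\mathcal R\,R$. Then $R\Rightarrow\xrightarrow{ax}\Rightarrow R'$, where $R'$ is stable, is related to $(a[k].Q,\,k\mapsto x)$, and has exactly one component that offers anything.*

*Proof.* Answer the source transition $ax$. The configuration reached has no $\tau$-step. Hence the answering process does not diverge, and all its $\tau$-derivatives are related to that configuration. Let $R'$ be a stable one.

Since $a[k]$ can be undone, some component $T$ performs $R'\xrightarrow{x}R''$. Then $R''$ is related to $(a.Q,\emptyset)$, so it can offer only $a$. An offer of a component other than $T$ persists in $R''$, and so must be $a$. But $a[k].Q$ cannot answer an input on $a$. ∎

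**Theorem 4.5.** *An encoding that is correct up to a divergence-reflecting weak bisimulation satisfies none of* (Conc), (Name) *and* (Comp). *The last claim holds even if $\langle P\rangle$ may also be wrapped in a fixed context.*

*Proof.* In each case we apply Lemma 4.4 to $R=[\![a.Q]\!]$.

*(Conc).* Take $Q=b\mid c$. The stable process $R'$ does not offer $b$ and $c$ in different components.

*(Name).* Take $Q=b.d\mid\bar c$ and $\sigma=\{b/c\}$. Substitutions preserve transitions, so $R\sigma\Rightarrow\xrightarrow{ax}\Rightarrow R'\sigma$. A $\tau$-step of $R'\sigma$ that is absent from $R'$ would need two components with free subjects. Hence $R'\sigma$ is stable. Like $R'$, it does not offer $d$.

However, every weak $ax$-derivative of $(a.Q)\sigma=a.(b.d\mid\bar b)$ can weakly perform $d$. So $R\sigma$ is not weakly bisimilar to $(a.Q)\sigma$.

*(Comp).* Take $Q_n=b.c\mid b.c.c\mid\dots\mid b.c^n$, where $c^n$ is a chain of $n$ prefixes. All the processes $a.Q_n$ are built from the same five operators. So a single number $w$ bounds the number of summands of every sum in their encodings, and in all derivatives of these.

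Fix a fresh $y$, and let $S_i$ be the configuration reached from $a[k].Q_n$ by executing the $i$-th $b$ with label $by$. As $R'$ is stable, it answers with $R'\xrightarrow{by}R_i\Rightarrow R_i'$, where $S_i\mathcal RR'_i$. Conversely, $R_i$ is related to some $S_j$. Since $S_j$ is stable, $R'_i$ is also related to $S_j$.

The longest sequence of inputs on $c$ from $S_i$ has length $i$. Thus $j=i$, and $R_1,\dots,R_n$ have pairwise different weak traces. They therefore come from $n$ different summands of the one offering component. This is impossible for $n>w$. ∎

**Remark 4.6.** The proofs of Theorem 4.3 and of the cases (Conc) and (Comp) also apply with match and mismatch guards. Only continuations are instantiated, so an active guard never changes its truth value.

Theorem 4.3 does depend on recursion being parameterless. With parametric definitions, one could write a definition for each of the finitely many derivatives of $P$ up to keys, with the key names as parameters.

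## 5 Encoding CCSK into the π-calculus

Before undoing an action, a thread puts its continuation to sleep, which succeeds only if the continuation is standard. Every step of this protocol can itself be taken back, so a partial attempt commits to nothing.

Each translated term has one reserved free name $s$. Successive inputs on $s$ put it to sleep and wake it up. For actions we use the prefixes of [1]:

| $\mu$ | $a$ | $\bar a$ | $\tau$ |
|---|---|---|---|
| $\mathsf{do}(\mu,y)$ | $a(y)$ | $\bar a(y)$ | $\tau$ |
| $\mathsf{un}(\mu,y)$ | $y$ | $\bar y$ | $\tau$ |

The auxiliary terms are:
$$
\begin{aligned}
\mathsf{Link}(u,v)&=\mathsf{rec}\,Z.\,\bar v.\,\mathsf{rec}\,Y.(\bar v.Z+u.u.Y)\\
\mathsf{Fork}(u,v,w)&=\mathsf{rec}\,W.\,\bar w.\,\mathsf{rec}\,Z.\big(\bar w.W+\bar v.\,\mathsf{rec}\,Y.(\bar v.Z+u.u.Y)\big)\\
\mathsf{Done}(\mu,y,t,A)&=\mathsf{rec}\,Y.(\mathsf{un}(\mu,y).A+\bar t.\bar t.Y)\\
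\mathsf{Busy}(\mu,y,t,A)&=\bar t.\mathsf{Done}(\mu,y,t,A)\\
L_t[R]&=\nu s.(\mathsf{Link}(t,s)\mid R)\\
\mathsf{Br}(\mu.P,X)&=\mathsf{do}(\mu,y).\nu t.\big(\mathsf{Busy}(\mu,y,t,X)\mid L_t[\langle P\rangle]\big).
\end{aligned}
$$

**Definition 5.1.** Let $[\![P]\!]=\nu s.\nu\tilde x.\langle P\rangle$, where $\tilde x$ lists the $x_k$ for bound keys $k$, and
$$
\begin{aligned}
\langle\nu a.P\rangle&=\nu a.\langle P\rangle\\
\langle P\mid Q\rangle&=\nu t,t'.\big(\mathsf{Fork}(s,t,t')\mid L_t[\langle P\rangle]\mid L_{t'}[\langle Q\rangle]\big)\\
\langle\textstyle\sum_i\mu_i.P_i\rangle&=\mathsf{rec}\,X.\big(s.s.X+\textstyle\sum_i\mathsf{Br}(\mu_i.P_i,X)\big)\\
\langle\mu[k].P+\textstyle\sum_i\mu_i.P_i\rangle&=\nu r.\big(\mathsf{Busy}(\mu,x_k,r,A)\mid L_r[\langle P\rangle]\big).
\end{aligned}
$$
In the last clause,
$$A=\mathsf{rec}\,X.\big(s.s.X+\mathsf{do}(\mu,y).\mathsf{Done}(\mu,y,r,X)+\textstyle\sum_i\mathsf{Br}(\mu_i.P_i,X)\big).$$
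The bound names $y,t,t',r$ are fresh.

If $\mu[k]$ is undone and executed again, the last clause reuses the sleeping copy of $\langle P\rangle$. It never needs a translation of $\mathsf{toStd}(P)$, and this is what makes it compositional.

**Example 5.2.** In $[\![a[k].(b\mid c)]\!]$, silent steps can put $c$ to sleep while $b$ is awake. If $b$ now executes, its thread stops accepting $s$. The thread of $a$ then cannot reach $\mathsf{Done}$, so $x_k$ is not offered. The fork can wake $c$ again, so $c$ is not lost.

### 5.1 Correctness

**Theorem 5.3.** *The encoding of Definition 5.1 is correct up to a tracking, and hence up to branching bisimilarity. It satisfies* (Par), (Comp), (Name) *and* (Conc). *The size of $[\![P]\!]$, and the number of silent steps needed to answer any transition, are linear in the size of $P$.*

The proof is in Appendix B.

**Remark 5.4.** A correspondence simulation [6] requires that every $\tau$-derivative of the target can continue silently to a state related to a $\tau$-derivative of the source. Weak bisimulations have this property, so Theorem 5.3 gives the improvement conjectured in [1].

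A new encoding is needed for this. The process $a[k].(\checkmark\mid c)$ is stable and offers the success action $\checkmark$. Its translation in [1, Def. 6.2] can silently consume the rollback signal of the first thread, after which $\checkmark$ cannot be reached silently. So no success-respecting correspondence simulation relates the two.

The mutual simulation of [1] also answers forward steps without silent steps. For standard $P$, the full networks of Appendix B do this. They do so for all $P$ if the second summand of $A$ is replaced by $\mathsf{Br}(\mu.\mathsf{toStd}(P),X)$. The correctness proof then applies with no resident events, but, as in [1], the context of a continuation depends on that continuation.

### 5.2 Gorla's criteria

Gorla [5] considers reductions only. His criteria are compositionality, name invariance, and the following three, where $\asymp$ is a chosen equivalence on the target:

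- *success sensitivity:* $P$ can silently reach an offer of $\checkmark$ iff its translation can;
- *divergence reflection:* the translation of $P$ diverges only if $P$ does;
- *operational correspondence:* if $P\Rightarrow P'$, then the translation of $P$ reduces to that of $P'$ up to $\asymp$, and every reduct of the translation of $P$ reduces, up to $\asymp$, to the translation of some such $P'$.

We take $\asymp$ to be weak barbed bisimilarity with barbs on channel names. Auxiliary names are not observed.

**Theorem 5.5.** *There is a translation of CCSK into the internal π-calculus, with no outermost restriction or context, that satisfies all five criteria.*

The translation, given in Appendix B, starts the sleep protocol only after discovering that the source has a silent step. Such a step can be done and undone forever, so the source diverges anyway.

An encoding is *interaction sensitive* if a process has some weak barb exactly when its translation does. Theorem 5.5 shows that this hypothesis of [1, Thm. 4.18] cannot be dropped, or replaced by Gorla's remaining criteria for this $\asymp$. There is no conflict with Theorem 4.5, which also observes visible transitions.

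## 6 Encoding without added divergence

Lemma 4.4 says that sibling threads must make their offers in one component. We therefore give them a common manager.

Fix a process $P$, and add a fictitious event $\top$, always keyed, as the parent of the top-level threads. Take a fresh name $r_T$ for each thread $T$, and write $T(e)$ for the thread of an event $e$.

Let $U$ be a set of threads with parent $e$, and let $E$ be the set of events of the other threads with parent $e$. Define
$$
\begin{aligned}
M_e(y,U)={}&\textstyle\sum_{f\in E}\mathsf{do}(\mu_f,z).\big(M_f(z,\emptyset)\mid M_e(y,U\cup\{T(f)\})\big)\\
&+\textstyle\sum_{\{f,g\}}\tau.\nu z.\big(M_f(z,\emptyset)\mid M_g(z,\emptyset)\mid M_e(y,U\cup\{T(f),T(g)\})\big)\\
&+\textstyle\sum_{T\in U}r_T.M_e(y,U\setminus\{T\})\\
&+\mathsf{un}(\mu_e,y).\overline{r_{T(e)}}.
\end{aligned}
$$
Here $\mu_f$ is the action of $f$. The second sum ranges over complementary $f,g\in E$ in different threads. The last summand is present only if $U=\emptyset$ and $e\ne\top$.

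These equations need only parameterless recursion. Treat lower events first. For fixed $e$ the name $y$ never changes, so we have a finite guarded system indexed by $U$, which nested $\mathsf{rec}$ solves up to unfolding.

Let $D(P)$ be the parallel composition of $M_e(x_k,U_e)$ over all keyed events $e$, including $\top$. Here $k$ is the key of $e$ (irrelevant for $\top$), and $U_e$ is the set of threads with parent $e$ that have a keyed event. All the $r_T$, the bound channels and the names of bound keys are restricted outermost.

### 6.1 Correctness

**Proposition 6.1.** *$D$ is correct up to a divergence-preserving tracking.*

The encoding $D$ is not parallel preserving. However, independently translated pieces can assemble $D(P)$ in a terminating start-up phase.

**Theorem 6.2.** *There is an encoding of CCSK into the internal π-calculus that satisfies* (Par) *and is correct up to divergence-preserving branching bisimilarity.*

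Both proofs are in Appendix C. The start-up phase uses very large finite tables, and serves only to settle the question of existence.

Theorem 1.1 now follows from Theorems 4.3, 4.5, 5.3 and 6.2.

## 7 Related work and conclusion

**Related work.** The setting, the representation of keys by fresh names, and the collection of rollback signals from children come from [1]. An earlier encoding of a reversible calculus, correct up to a weak barbed bisimilarity, targets a higher-order calculus with join patterns [15]. Vallée and Lanese [17] study weak bisimilarities within CCSK. The weak bisimilarity used here treats silent steps as their mixed bisimilarity does.

The conflict between $b$, $c$ and the undoing of $a$ is an instance of the pattern M of van Glabbeek, Goltz and Schicke [10]. The case (Conc) of Theorem 4.5 adapts their argument for Petri nets, and they also observe that allowing divergence avoids the obstacle. Nestmann and Pierce [11] obtain weak bisimilarity for choice encodings by making tentative steps revocable. A similar trade-off between central and distributed control occurs for multiway synchronisation [12, 13]. Bounds on branching degree are a known obstacle to divergence-preserving simulation [14]. The stack argument for Theorem 4.3 is related to Sangiorgi's comparison of replication and parametric recursion by chains of names [7].

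**Conclusion.** Up to branching bisimilarity, the reversibility of CCSK can be compiled away compositionally and in linear size. Any such compositional encoding must add divergence, and strong bisimilarity cannot be reached at all. Our counterexamples are standard processes. The separations therefore apply to any calculus that gives CCS terms the same transition system, such as RCCS [16]. We have not considered recursion in the source, which the calculus of [1] also omits.

## References

1. I. Lanese, C. A. Mezzina, I. Phillips, I. Ulidowski, S. Yuen. On the encodability of reversible process calculi. *CONCUR 2026*, LIPIcs 391, article 41. Numbering follows the arXiv version.
2. I. Phillips, I. Ulidowski. Reversing algebraic process calculi. *J. Log. Algebr. Program.* 73, 2007.
3. V. Danos, J. Krivine. Reversible communicating systems. *CONCUR 2004*.
4. R. Pugliese, F. Tiezzi. Replacement freeness: a criterion for separating process calculi. *J. Log. Algebr. Methods Program.* 116, 2020.
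5. D. Gorla. Towards a unified approach to encodability and separation results for process calculi. *Inf. Comput.* 208, 2010.
6. K. Peters, R. van Glabbeek. Analysing and comparing encodability criteria. *EXPRESS/SOS 2015*.
7. D. Sangiorgi. π-calculus, internal mobility, and agent-passing calculi. *Theor. Comput. Sci.* 167, 1996.
8. D. Sangiorgi, D. Walker. *The π-Calculus: A Theory of Mobile Processes*. Cambridge University Press, 2001.
9. R. van Glabbeek, B. Luttik, N. Trčka. Branching bisimilarity with explicit divergence. *Fundam. Inform.* 93, 2009.
10. R. van Glabbeek, U. Goltz, J.-W. Schicke. On synchronous and asynchronous interaction in distributed systems. *MFCS 2008*.
11. U. Nestmann, B. Pierce. Decoding choice encodings. *Inf. Comput.* 163, 2000.
12. J. Parrow, P. Sjödin. Multiway synchronization verified with coupled simulation. *CONCUR 1992*.
13. M. Hatzel, C. Wagner, K. Peters, U. Nestmann. Encoding CSP into CCS. *EXPRESS/SOS 2015*.
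14. B. Luttik, F. Yang. The π-calculus is behaviourally complete and orbit-finitely executable. arXiv:1410.4512.
15. I. Lanese, C. A. Mezzina, J.-B. Stefani. Reversibility in the higher-order π-calculus. *Theor. Comput. Sci.* 625, 2016.
16. I. Lanese, D. Medić, C. A. Mezzina. Static versus dynamic reversibility in CCS. *Acta Inform.* 58, 2021.
17. B. Vallée, I. Lanese. On weak bisimilarities in CCSK. *RC 2026*; arXiv:2608.11531.

## A Omitted proofs for Section 4

### Proof of Theorem 4.3

Suppose a strong bisimulation exists, and play $ax$ to reach $a[k].(b\mid c)$. Consider the configurations in which $a$ stays executed. We denote them by the key names of $b$ and $c$, writing $-$ for an unexecuted event. Related π-processes make exactly these offers:

| configuration | $(-,-)$ | $(y,-)$ | $(-,z)$ | $(y,z)$ |
|---|---|---|---|---|
| offers | $x,b,c$ | $y,c$ | $b,z$ | $y,z$ |

**Step 1: in each case, one component makes all the offers.**

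In $(-,-)$, the transition $x$ disables $b$ and $c$. By persistence, any component offering $x$ coincides with any component offering $b$ or $c$.

In $(y,-)$, suppose different components $T$ and $T'$ offer $y$ and $c$. Let $T$ perform $y$. Then $T'$ persists and offers $c$ in a process related to $(-,-)$, so it also offers $x$. But then it offered $x$ before the step, contrary to the table. The case $(-,z)$ is symmetric.

In $(y,z)$, suppose different components $T$ and $T'$ offer $y$ and $z$. After $T$ performs $y$, the previous case shows that $T'$ offers $b$. Again it did so before, contrary to the table.

Call the unique offering component *principal*.

**Step 2: an infinite sequential run.** With distinct fresh names $y_j$, play
$$(-,-)\xrightarrow{by_1}(y_1,-)\xrightarrow{cy_2}(y_1,y_2)\xrightarrow{y_1}(-,y_2)\xrightarrow{by_3}(y_3,y_2)\xrightarrow{y_2}(y_3,-)\xrightarrow{cy_4}\cdots$$
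Each answering step is an input of the principal component. The other components offer nothing, and an input does not change that. So each principal component is a component of the continuation of the previous one.

**Step 3: the stack.** Let $T_0$ be the first principal component. By Step 2, every later one is described by a position in the syntax tree of $T_0$, together with a stack holding one value for each name binder above that position. Descending through a name binder pushes a value. Reaching a variable $X$ returns to its binder $\mathsf{rec}\,X$ and pops the values of the binders in between, because unfolding avoids capture. The height of the stack is bounded by the size of $T_0$.

Each $y_j$ is pushed exactly once, when it is received. The component that receives $y_{j+1}$ also offers $y_j$, so $y_j$ is still on the stack at that moment. Hence $y_{j+1}$ is pushed at a greater height than $y_j$, for every $j$. This contradicts the bound. ∎

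## B Omitted proofs for Section 5

### B.1 Networks

Fix the process $P_0$ being encoded. Its *tree* has a node for each thread and a *fork* for each parallel operator. It also has a *link* above each operand of a parallel operator and above each continuation. Restrictions are ignored.

Every node has an upper edge. A link has one lower edge, a fork has two, and a thread has one below each event.

The events keyed in $P_0$ are *resident*. In a derivative $P$ of $P_0$, a node or edge is *present* if every event above it is keyed or resident. A *valuation* declares each present edge open or closed, subject to:

- **(V1)** the root's upper edge is open, and all edges above an open edge are open;
- **(V2)** the upper edge of a thread with a keyed event is open;
- **(V3)** the edge directly below an unkeyed event is not open;
- **(V4)** if the right lower edge of a fork is open, so is the left one.

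Choose a valuation, distinct fresh names for the present edges, and an injective extension $\psi$ of $\phi$ to all keys of $P$. These determine one *agent* for each present node.

*Links and forks.* The agent is a derivative of $\mathsf{Link}$ or $\mathsf{Fork}$ on the names of the incident edges. If the upper edge is closed, it is the derivative that can only input on that edge. Otherwise exactly the first $j$ lower edges are open, for some $j\ge 0$. The agent is then the derivative that can output on lower edges $j$ and $j+1$, where these exist, and can input on the upper edge if $j=0$.

*Threads.* Let $A$ be the term $\mathsf{rec}\,X.(\dots)$ that Definition 5.1 assigns to the thread in $P_0$. Replace $s$ by the name $u$ of its upper edge, and $r$ by the name of the edge below its resident event, if any.

- If the thread has no keyed event, its agent is $A$ when $u$ is open and $u.A$ when $u$ is closed.
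- If it has an event $\mu[k]$ with lower edge $t$, its agent is $\mathsf{Busy}(\mu,\psi(k),t,A)$ when $t$ is open and $\mathsf{Done}(\mu,\psi(k),t,A)$ when $t$ is closed.

A *network* for $(P,\phi)$ is the parallel composition of these agents and any number of *dead* components. A dead component has the form $u.R$, where $u$ is not a channel name, a key name or the name of a present edge. All names are restricted except the free channels of $P$ and the range of $\phi$. Nothing outputs on such a $u$, so dead components never move. Networks are taken up to structural congruence.

By induction on $P_0$, the term $[\![P_0]\!]$ is a network in which all present edges are open.

**Lemma B.1.** *The relation between configurations and their networks satisfies* (T1).

*Proof.* There are three kinds of transition.

*Communication on an edge.* Only the upper agent outputs on an edge name, and only the lower agent inputs on it. Both move to the states prescribed for the valuation with that edge toggled.

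We check that this is a valuation. An edge opens only if the edge above it is open and, when it is the edge of an event, that event is keyed. An edge closes only if its lower node has no open lower edge and no keyed event. A fork opens its edges from left to right and closes them from right to left. So (V1)–(V4) are preserved, and the result is a network for the same configuration.

*Prefixes $\mathsf{do}$.* These are active only in state $A$. The thread then has no keyed event, and its parent, if any, is keyed by (V1) and (V3). So the event is enabled. A prefix acts alone if it is $\tau$ or its channel is free. Two prefixes communicate if they are complementary and belong to different threads, and they then share a new restricted key name. These are cases (1) and (2) of Lemma 2.2.

For a resident event, the agent becomes $\mathsf{Done}$, which agrees with its edge being closed by (V3). For any other event, it becomes $\mathsf{Busy}$, and the continuation supplies the agents of the newly present nodes, with all new edges open. Either way we obtain a network for the new configuration.

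*Prefixes $\mathsf{un}$.* These are active only in state $\mathsf{Done}$. The event's edge is then closed, so the event is maximal by (V1) and (V2). A prefix acts alone if it is $\tau$ or its key is free. Since $\psi$ is injective, two prefixes communicate exactly when their events share a key. These are cases (3) and (4).

Each agent involved returns to $A$, and the key name disappears. If the event is resident, the nodes below it stay present behind a closed edge. Otherwise they cease to be present. By (V1), each of their agents is waiting for an input on its upper edge, so these agents become dead components. ∎

Call a network *full* if every edge with only keyed events above it is open.

**Lemma B.2.** *Let $F$ be a set of enabled events in different threads, or a set of maximal events. By toggling each edge at most twice, any network reaches one in which the $\mathsf{do}$ prefixes, respectively the $\mathsf{un}$ prefixes, of all events in $F$ are active, in different agents.*

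*Proof.* If the network is not full, take the first closed edge in preorder that has only keyed events above it. The edge above it is open, and so is its left sibling if it is the right edge of a fork. Its upper agent can therefore output on it, and its lower agent is waiting on it. Open it and repeat. In the resulting full network, the thread of each enabled event is in state $A$.

Now let $e\in F$ be maximal, and take the last open edge below $e$ in preorder. Its lower node has no keyed event and no open lower edge, so it can input on that edge. By (V3), its upper node is either the thread of $e$, in state $\mathsf{Busy}$, or a link or fork whose last open edge it is. Close it and repeat, until the thread of $e$ is in state $\mathsf{Done}$. Distinct maximal events have disjoint subtrees, so this can be done for each in turn. ∎

### B.2 Proof of Theorem 5.3

Lemma B.1 gives (T1). For (T2), apply Lemma B.2 to the one or two events of the source transition, as given by Lemma 2.2, and then fire their prefixes. All intermediate states are networks for the original configuration. Lemma B.2 also gives (Conc) and the bound on silent steps.

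Each clause of Definition 5.1 uses the translation of each operand once, in a context determined by the operator and of size linear in its arity. This gives (Comp) and the size bound. No clause compares channel names, which gives (Name).

For (Par), rename bound names and extrude the restrictions to obtain
$$\langle P_1\mid\dots\mid P_n\rangle\equiv\nu\tilde t.\big(H_n\mid L_{t_1}[\langle P_1\rangle]\mid\dots\mid L_{t_n}[\langle P_n\rangle]\big).$$
Here $H_n$ consists of forks and links, and depends only on $n$ for a fixed bracketing. By (Comp), a source context $C$ translates to a context $\langle C\rangle$ with one hole. Take $G=\langle C\rangle[\nu\tilde t.(H_n\mid\bullet)]$ and $R_i=L_{t_i}[\langle P_i\rangle]$. ∎

### B.3 Proof of Theorem 5.5

Reserve further auxiliary names $g,m,n$, and a name $x'_k$ for each key. Put $\mathsf{Fuel}=\mathsf{rec}\,Z.\bar g.Z$. Define $\langle\cdot\rangle^\circ$ like $\langle\cdot\rangle$, with these changes:

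1. $L_t[R]$ becomes $\nu s,m.(g.\mathsf{Link}(t,s)\mid m.H\mid R)$. Here $H=\bar n$ in the parallel clause, $H=\mathsf{un}(\mu,x'_k).\mathsf{Fuel}$ below a keyed prefix $\mu[k]$, and $H=\mathbf 0$ in $\mathsf{Br}$.
2. The parallel clause gets an extra component $n.n.\bar m$, with $n$ restricted around the whole clause.
3. The clause for unkeyed sums gets an extra component $\bar m$, outside the recursion.
4. In $\mathsf{Br}$, $\mathsf{Fuel}$ is put in parallel with $\mathsf{Busy}$.

This translation is compositional and commutes with substitutions of channel names. Call the components that use $m$, $n$ and the $x'_k$ the *detector*.

Erasing the detector, $\mathsf{Fuel}$ and the prefixes $g$ turns $\langle P\rangle^\circ$ into $\langle P\rangle$. It turns each reduction into at most one reduction. Outermost restrictions do not affect reductions. So by Lemma B.1, every reduct erases to a network, without those restrictions, for some $P'$ with $P\Rightarrow P'$. Its channel barbs are thus weak forward barbs of $P$.

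Until $\mathsf{Fuel}$ is released, no link runs. Every edge other than the root's touches a link, so no edge is toggled and no thread can undo. The only reductions are the finitely many steps of the detector, and the forward silent steps of $P$. Each of the latter releases $\mathsf{Fuel}$.

By induction on $Q$, the detector of an unguarded subterm $\langle Q\rangle^\circ$ can emit $\bar m$ iff $Q$ is standard, and the order of detector steps does not affect this. So $\mathsf{un}(\mu,x'_k)$ can become active exactly for the maximal events. By Lemma 2.2, the detector can release $\mathsf{Fuel}$ iff $P$ has a backward silent step. There are now two cases.

- *$P$ is stable.* Then only the detector moves. So $\langle P\rangle^\circ$ does not diverge, and the channel barbs of each reduct are exactly the forward barbs of $P$.
- *$P$ is not stable.* Then $P$ diverges. Every reduct has released $\mathsf{Fuel}$ or can still do so, and can then reproduce every computation of its erasure. That erasure is a network for some $P'$ with $P\Rightarrow P'$, and $P'\Rightarrow P$ by reversibility. By (T2), the reduct can reach every weak forward barb of $P$.

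Thus divergence is reflected, and the weak channel barbs of every reduct of $\langle P\rangle^\circ$ are exactly the weak forward barbs of $P$. In particular, the translation is success sensitive.

If $P\Rightarrow P'$, then $P$ and $P'$ have the same weak forward barbs. Relating every reduct of $\langle P\rangle^\circ$ to every reduct of $\langle P'\rangle^\circ$ therefore gives a weak barbed bisimulation. Both parts of operational correspondence follow. ∎

## C Omitted proofs for Section 6

### C.1 Proof of Proposition 6.1

Let $(P,\phi)$ be a derivative of the initial configuration, and let $\psi$ extend $\phi$ injectively to all keys. Let $W$ be any set of threads that have a keyed parent and no keyed event. Relate $(P,\phi)$ to
$$\nu\tilde z.\Big(\prod_{e\text{ keyed}}M_e(y_e,U_e)\ \Big|\ \prod_{T\in W}\overline{r_T}\Big).$$
Here $y_e$ is the $\psi$-image of the key of $e$, and $U_e$ consists of the threads with parent $e$ that have a keyed event or belong to $W$. The list $\tilde z$ contains all names except the free channels and the range of $\phi$. The term $D(P)$ is the case $W=\emptyset$.

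For (T1), there are three kinds of transition.

- Delivering $\overline{r_T}$ removes $T$ from $W$ and leaves the configuration unchanged.
- The first two sums of $M_e$ involve only enabled events. A $\mathsf{do}$ prefix acting alone gives case (1) of Lemma 2.2. A summand of the second sum, or a communication of two managers on a channel, gives case (2). Each new manager correctly has $U=\emptyset$, because its event was unkeyed, so no thread below it is keyed or in $W$.
- The last summand requires $U_e=\emptyset$, so $e$ is maximal and is the parent of no thread in $W$. Acting alone it gives case (3), and communicating on a key name it gives case (4). For each event undone, the manager disappears and $T(e)$ joins $W$.

For (T2), first deliver all the messages, which is possible by the definition of $U_e$. Once $W=\emptyset$, every enabled event has its $\mathsf{do}$ summand and every maximal event has its $\mathsf{un}$ summand. Two enabled complementary events in different threads synchronise through the second sum if their threads have the same parent, and by communication otherwise. So every transition of Lemma 2.2 is available.

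Each delivery decreases $|W|$. An infinite silent run of the target therefore contains infinitely many silent source steps. Conversely, (T2) turns a divergence of the source into one of the target. ∎

### C.2 Proof of Theorem 6.2

Describe each node of a syntax tree by its position and its operator, including the names and keys in that operator. There are countably many such pairs. Give them distinct powers of two as *weights*, and let the *code* of a process be the sum of the weights of its nodes.

The code determines the process. Moreover, no proper subset of the nodes of a process sums to a code. Indeed, the node set of a process contains the root and, with each operator, all its children.

Take four fresh names $\mathit{in},\mathit{out},\mathit{tick},\mathit{stop}$. For $p\ge1$, put $B(p)=D(Q)$ if $p$ is the code of a reachable process $Q$. Otherwise put
$$
\begin{aligned}
B(p)&=\mathit{in}.J(p,0),\\
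J(p,i)&=\mathit{tick}.J(p,i+1)+\overline{\mathit{tick}}.J(p,i+1)+\mathit{stop}.\overline{\mathit{out}}.B(p+i)\qquad(i<p),\\
J(p,p)&=\overline{\mathit{stop}}.
\end{aligned}
$$
The third summand is present only if $i>0$ and the binary expansions of $p$ and $i$ have no 1 in common. In that case $p+i$ exceeds $p$ and has the same leading bit. So the definition is well founded and each $B(p)$ is a finite term.

Encode $P$ as
$$\nu\,\mathit{in},\mathit{out},\mathit{tick},\mathit{stop}.\Big(\mathsf{rec}\,X.\overline{\mathit{in}}.\overline{\mathit{in}}.\mathit{out}.X\ \Big|\ \prod_{v\text{ node of }P}B(\mathrm{weight}(v))\Big).$$

This satisfies (Par). In $C[P_1\mid\dots\mid P_n]$, the weights of the nodes of $P_i$ depend only on $C,n,i,P_i$, and their agents form $R_i$. Everything else depends only on $C$ and $n$, and forms $G$.

The computation proceeds in rounds. Between rounds, the numbers held by the agents are the total weights of the blocks of a partition of the nodes. If there are at least two blocks, none of these numbers is a code. The first component then admits exactly two agents, holding numbers $p>q$, say. They must synchronise on $\mathit{tick}$ exactly $q$ times. The agent holding $q$ then signals $\mathit{stop}$ and disappears. The other signals $\mathit{out}$ and becomes $B(p+q)$.

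Thus every maximal run begins with finitely many silent steps that leave a single agent, namely $D(P)$, beside the permanently blocked first component. No visible transition is possible before then.

Extend the tracking of Proposition 6.1 by ignoring the blocked component and relating the initial configuration to all start-up states. Conditions (T1) and (T2) still hold. Since the start-up phase terminates, the tracking is still divergence preserving. ∎
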